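\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Lin}{\mathscr L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Longtime behavior of homoenergetic solutions\\ with large data for hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study homoenergetic solutions of the Boltzmann equation with hard potentials for the three affine flows whose shear does not decay. We prove that every weak solution with finite mass, energy and entropy heats up at the rate predicted by James, Nota and Vel\'azquez and converges, after rescaling, to a Maxwellian. Nothing is assumed about the initial temperature, the distance to equilibrium, the shear rate or the regularity of the data. We identify the leading correction to the Maxwellian, and with it the exact rate of convergence. The result holds for all homogeneities $\gamma\in(0,2]$, for cutoff kernels and for angular singularities of every order $s\in(0,1)$.

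\medskip\noindent\textbf{Keywords.} Boltzmann equation, homoenergetic solutions, hard potentials, entropy production, large data.

\noindent\textbf{Mathematics Subject Classification:} 35Q20, 82C40, 35B40.
\end{abstract}

\tableofcontents

\section{Introduction}
A dilute gas is described by a density $F(t,x,v)\ge0$, $x,v\in\R^3$, that solves the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad Q(f,g)=\int_{\R^3}\int_{S^2}B\,(f'_*g'-f_*g)\,d\sigma\,dv_*.
\end{equation}
Stars and primes denote evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|z|}2\sigma,\qquad z=v-v_*.
\]
We consider hard potentials, $B=|z|^\gamma b(\cos\theta)$ with $\gamma>0$, where $\theta$ is the angle between $z$ and $\sigma$. The main examples are hard spheres and the potentials $r^{1-q}$ with $q>5$.

Under a persistent shear such a gas is expected to heat up and to approach a Maxwellian of growing temperature. This is known when the gas starts close to a Maxwellian and the collisions are much faster than the shear from the outset. We prove it for all data of finite mass, energy and entropy.

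\subsection{Homoenergetic solutions}
A homoenergetic solution of \eqref{BE} has the form $F=g_t(v-L_tx)$, where
\begin{equation}\label{HE}
\partial_tg-L_tw\cdot\nabla_wg=Q(g,g),\qquad L_t=L_0(I+tL_0)^{-1}.
\end{equation}
We always assume $\det(I+tL_0)>0$ for $t\ge0$. Let $N$ be equal to $L_0$ on the generalized kernel of $L_0$ and to zero on the complementary invariant subspace. Then $L_t=N-tN^2+O(1/t)$. Hence $L_t$ fails to tend to zero in exactly three cases, which we name as in \cite{JNV1}.
\begin{enumerate}
\item[(i)] \emph{Simple shear:} $L_0^2=0\ne L_0$. Here $L_t=A:=L_0$.
\item[(ii)] \emph{Simple shear with decaying planar dilatation/shear:} $L_0=N+\ell P$, where $N\ne0$ and $P$ is the spectral projection of a simple eigenvalue $\ell>0$. Here $L_t=A+\ell P/(1+\ell t)$ with $A:=N$.
\item[(iii)] \emph{Combined orthogonal shear:} $L_0^3=0\ne L_0^2$. Here $L_t=L_0+tA$ with $A:=-L_0^2$.
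\end{enumerate}
In each case $A\neq0$ and $A^2=0$.

These solutions go back to Galkin and Truesdell, see \cite{TM}, and the existence theory for cutoff kernels is due to Cercignani \cite{Cer}. For Maxwell molecules the longtime behavior is self-similar, at least for small shear \cite{JNV1,BNV,DL1}. For $\gamma>0$, James, Nota and Vel\'azquez \cite{JNV2} used a formal expansion to conjecture Maxwellian asymptotics in the cases (i)--(iii).

The closest earlier result is that of Kepka \cite{K}. He proved these asymptotics for $\gamma\in(0,1)$ and singularities of order $s<1/2$, provided that the initial temperature is large and the rescaled datum is close to a Maxwellian in a weighted $H^1$ space. He also gave a version for cutoff kernels. Duan and Liu \cite{DL2} treated cutoff hard potentials under a small constant deformation, again for data near a Maxwellian. For recent work on other regimes, in particular for $\gamma\le0$, see \cite{LPZ,NV}. We know of no earlier result on the asymptotics of large solutions for $\gamma>0$.

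\subsection{Linearized collision operator and Hilbert-type expansion}
\paragraph{Linearized collision operator.}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\jp{\varphi,\psi}_\mu=\int\varphi\psi\mu\,dv$ and $\Delta\varphi=\varphi'+\varphi'_*-\varphi-\varphi_*$. The operator $\Lin h=-Q(h,\mu)-Q(\mu,h)$ corresponds, through $h=\mu\varphi$, to the closed form
\[
\cE(\varphi,\psi)=\frac14\int B\,\mu\mu_*\,\Delta\varphi\,\Delta\psi\,d\sigma\,dv_*\,dv,\qquad
\mathcal D=\{\varphi:\ \|\varphi\|_\mu^2+\cE(\varphi,\varphi)<\infty\}.
\]
It vanishes on the collision invariants $1,v,|v|^2$ and is coercive on their orthogonal complement, see \eqref{gap}. For a trace-free matrix $A$ there is therefore a unique $\varphi_A\in\mathcal D$ in this complement with
\[
\cE(\varphi_A,\psi)=-\jp{v\cdot Av,\psi}_\mu\quad\text{for all }\psi\in\mathcal D,\qquad\text{that is,}\quad\mu\varphi_A=-\Lin^{-1}[v\cdot Av\,\mu].
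\]
We put $a(A)=\cE(\varphi_A,\varphi_A)$. This number is positive if $A+A^\top\ne0$.

\paragraph{Hilbert-type expansion.}
The mass and mean velocity of $g_t$ are $\rho_t=\rho_0/\det(I+tL_0)$ and $V_t=(I+tL_0)^{-1}V_0$. Its temperature is $T_t=(3\rho_t)^{-1}\int|w-V_t|^2g_t\,dw$. The rescaled density
\[
f_t(v)=\rho_t^{-1}T_t^{3/2}g_t(V_t+T_t^{1/2}v)
\]
is \emph{normalized}: it has the same mass, momentum and energy as $\mu$. Its collision frequency is of order $\rho_tT_t^{\gamma/2}$. If this is much larger than $|L_t|$, balancing drift and collisions as in \cite{JNV2} suggests
\[
f_t\simeq\mu+\bar\mu_t,\qquad \bar\mu_t=\frac{\mu\,\varphi_{A_t}}{\rho_tT_t^{\gamma/2}},\qquad A_t=L_t-\frac{\tr L_t}3I.
\]

\paragraph{Reaching the collision dominated regime.}
For large data one first has to show that collisions do come to dominate. In case (i) the $H$-theorem keeps $T_t$ away from zero. In cases (ii) and (iii) this is not enough, since the ratio of collision frequency to shear rate contains an extra factor $1/t$. We show that a cold gas is unstable. The shear accelerates the few fast particles, these hit slow ones, and the fast population grows exponentially. Once the ratio is bounded below, the shear forces a definite production of entropy, which drives the ratio to infinity. The asymptotics then follow from entropy production inequalities that need only moment bounds.

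\subsection{Main results}
\paragraph{Notation.}
We write $\jp v=(1+|v|^2)^{1/2}$, $\|h\|_{L^1_k}=\|\jp v^kh\|_{L^1}$, $\|h\|_{H^j_k}=\|\jp v^kh\|_{H^j}$ and $H(f|\mu)=\int f\log(f/\mu)$. The letters $c,C$ denote positive constants that may change from line to line. The symbols $\lesssim$, $\gtrsim$, $\approx$ denote bounds up to such constants, and $x\sim y$ means $x/y\to1$.

\paragraph{Assumptions on the kernel.}
By the symmetry $\sigma\mapsto-\sigma$ we may take $b\ge0$ supported in $\theta\le\pi/2$. We assume throughout:
\begin{itemize}
\item[(A-1)] $B=|z|^\gamma b(\cos\theta)$ with $\gamma\in(0,2]$.
\item[(A-2)] $0<\int_{S^2}\theta^p\,b\,d\sigma<\infty$ for some $p\in[0,2)$.
\end{itemize}
This allows every integrable $b$ and every singularity $\sin\theta\,b\approx\theta^{-1-2s}$ with $s\in(0,1)$. Only Theorem \ref{T2} uses the following condition.
\begin{itemize}
\item[(A-3)] $\gamma<1$, $b$ is smooth and positive for $0<\theta\le\pi/2$, and $\theta^{1+2s}\sin\theta\,b$ has a positive limit as $\theta\to0$ for some $s\in(0,1/2)$.
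\end{itemize}

\paragraph{Results.}
Weak solutions are defined in Section \ref{S2}. They exist for every datum $g_0\ge0$ of finite mass, energy and entropy. We set $\zeta_t=t$ in cases (i), (ii) and $\zeta_t=t^2$ in case (iii).

\begin{thm}\label{T1}
Let $L_0$ be of type (i), (ii) or (iii), let $a=a(A)$, and let $g$ be any weak solution of \eqref{HE} with $\rho_0>0$. As $t\to\infty$,
\begin{equation}\label{temp}
T_t^{\gamma/2}\sim\frac{\gamma a}{3\rho_0}\,t\ \text{ in (i)},\qquad
T_t^{\gamma/2}\sim\frac{\gamma a\ell}{(\gamma+6)\rho_0}\,t^2\ \text{ in (ii)},\qquad
T_t^{\gamma/2}\sim\frac{\gamma a}{9\rho_0}\,t^3\ \text{ in (iii)}.
\end{equation}
Moreover, for every $k\ge0$,
\begin{equation}\label{conv}
\|f_t-\mu-\bar\mu_t\|_{L^1_k}=o(1/\zeta_t),\qquad H(f_t|\mu)\sim\frac12\int\frac{\bar\mu_t^2}{\mu}\,dv.
\end{equation}
In particular, $\|f_t-\mu\|_{L^1_k}\approx\zeta_t^{-1}$ and $H(f_t|\mu)\approx\zeta_t^{-2}$ for large $t$.
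\end{thm}

\begin{thm}\label{T2}
If (A-3) holds as well, then $\|f_t-\mu-\bar\mu_t\|_{H^j_k}=O(\zeta_t^{-2})$ as $t\to\infty$, for all $j,k\ge0$.
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}
\item[(a)] The constants in \eqref{temp} and the rate in Theorem \ref{T2} are those of \cite[Theorems 1.1 and 1.2]{K}. We remove both smallness assumptions and the regularity assumption made there, and Theorem \ref{T1} covers a larger class of kernels.
\item[(b)] Theorem \ref{T3} below also applies to any constant trace-free deformation $A$ with $A+A^\top\ne0$, of any size.
\item[(c)] We do not treat solutions of infinite entropy. The time after which the asymptotics set in depends on the solution and is not explicit. Without (A-3) we obtain only the remainder $o(1/\zeta_t)$.
\end{enumerate}
\end{rem}

Section \ref{S2} contains the existence theory. In Section \ref{S3} we prove the longtime result for a model equation, and in Section \ref{S4} we deduce Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{S5}.

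\section{Existence and moment bounds for homoenergetic solutions}\label{S2}
The centered probability density $G_t(w)=\rho_t^{-1}g_t(w+V_t)$ solves
\begin{equation}\label{model}
\partial_tG=\dv(L_tw\,G)+\nu_tQ(G,G)
\end{equation}
with $\nu=\rho$. In this section and the next, $L$ is any continuous matrix function and $\nu$ is any positive $C^1$ function on $[0,\infty)$.

With $\omega$ ranging over the unit circle orthogonal to $z$, we have
\begin{equation}\label{param}
v'=v-\sin^2(\theta/2)\,z+\tfrac12|z|\sin\theta\;\omega,\qquad v'_*=v+v_*-v'.
\end{equation}
We call $\psi\in C^2$ a test function if $\nabla^2\psi$ grows at most polynomially, and we set
\[
\cC\psi(v,v_*)=\int_0^{\pi/2}\Big(\int\Delta\psi\,d\omega\Big)b\sin\theta\,d\theta,\qquad
\jp{Q(G,G),\psi}=\frac12\iint|z|^\gamma\,\cC\psi\;GG_*.
\]
Since $\omega$ has mean zero, the inner integral is $O(\theta^2|z|^2\sup|\nabla^2\psi|)$, the supremum being taken over the ball with diameter $[v,v_*]$. Thus $\cC\psi$ is continuous and grows at most polynomially. The entropy and its production are
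\[
H(G)=\int G\log G,\qquad D(G)=\frac14\int B\,(G'G'_*-GG_*)\log\frac{G'G'_*}{GG_*}\,d\sigma\,dv_*\,dv.
\]

\begin{defi}\label{def}
A weak solution of \eqref{model} is a weakly continuous family $(G_t)_{t>0}$ of centered probability densities, with entropy and all moments bounded on compact subsets of $(0,\infty)$, such that
\begin{align}
\frac d{dt}\int\psi\,G_t&=-\int L_tw\cdot\nabla\psi\;G_t+\nu_t\jp{Q(G_t,G_t),\psi}\quad\text{for all test functions }\psi,\label{weak}\\
\frac d{dt}H(G_t)&\le\tr L_t-\nu_tD(G_t)\quad\text{in the sense of distributions.}\label{Hthm}
\end{align}
It has initial datum $G_0$ if $G_t\rightharpoonup G_0$, with convergence of the energy, as $t\to0$. We call $g$ a weak solution of \eqref{HE} if the associated $G$ is a weak solution of \eqref{model}.
\end{defi}

By \eqref{Hthm}, $H(G_t)$ agrees almost everywhere with a function of locally bounded variation without upward jumps. Differential inequalities refer to that function. Upper bounds on the entropy that hold for almost every $t$ extend to every $t$ by lower semicontinuity.

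We need three classical facts. The first is Povzner's inequality, see for instance \cite{MW}.

\begin{lem}\label{povz}
Let $k\ge4$ be even. With $c,C$ equal to $\int\theta^2b\,d\sigma$ times constants depending on $k$,
\begin{equation}\label{P1}
\cC(\jp\cdot^k)\le-c(\jp v^k+\jp{v_*}^k)+C(\jp v^{k-2}\jp{v_*}^2+\jp v^2\jp{v_*}^{k-2}).
\end{equation}
For a probability density $G$ with moments $M_j=\int\jp v^jG$ it follows that
\begin{equation}\label{P2}
\jp{Q(G,G),\jp\cdot^k}\le-cM_{k+\gamma}+CM_2M_k.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{param}, $\jp{v'}^2=\cos^2(\theta/2)\jp v^2+\sin^2(\theta/2)\jp{v_*}^2+y$, where $y$ is odd in $\omega$ and $|y|\le\sin\theta\,|v||v_*|$. Raise this identity and its analogue for $v'_*$ to the power $k/2$ and average in $\omega$. The pure powers occur in $\Delta\jp\cdot^k$ with coefficient $\cos^k(\theta/2)+\sin^k(\theta/2)-1\le-\frac12\sin^2\theta$. Every other term is bounded by $\theta^2$ times the last bracket in \eqref{P1}. For \eqref{P2}, use $\frac12\jp v^\gamma-\jp{v_*}^\gamma\le|z|^\gamma\lesssim\jp v^\gamma+\jp{v_*}^\gamma$ and $M_{k-2}M_{2+\gamma}\le M_{k-2+\gamma}M_2$.
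\end{proof}

Second, if $b$ is integrable and $f,\tilde f\ge0$, then
\begin{equation}\label{stab}
\int\big(Q(f,f)-Q(\tilde f,\tilde f)\big)\sgn(f-\tilde f)\jp v^2\,dv\lesssim\|f+\tilde f\|_{L^1_4}\|f-\tilde f\|_{L^1_2}.
\end{equation}
Indeed, with $d=f-\tilde f$ and $\psi=\sgn(d)\jp v^2$, the left side is $\frac12\int B\,d\,(f_*+\tilde f_*)\Delta\psi$, and $d\,\Delta\psi\le2|d|\jp{v_*}^2$.

Third, for fixed $v$ and $\sigma$ the maps $v_*\mapsto v'$ and $v_*\mapsto v'_*$ are injective for $0<\theta\le\pi/2$, with Jacobians $(1\mp\cos\theta)/8$. So if $b_*$ is bounded and supported in $0<\theta_*\le\theta\le\pi/2$, then
\begin{equation}\label{jac}
\iint b_*\,(|h'|+|h'_*|)\,d\sigma\,dv_*\le C(b_*)\|h\|_{L^1}\qquad\text{for every }v.
\end{equation}

\begin{pro}\label{exist}
Every centered probability density $G_0$ of finite energy and entropy is the initial datum of a weak solution of \eqref{model}.
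\end{pro}
\begin{proof}
\emph{Step 1.} Suppose that $b$ is integrable and that $G_0$ has all moments. For the bounded kernels $\min(|z|,n)^\gamma\min(b,n)$, the equation is solved by iteration along characteristics, and the solutions satisfy the $H$-theorem \cite{Cer}. By \eqref{P1}, their moments are bounded uniformly in $n$, locally in time. The Dunford--Pettis and Arzel\`a--Ascoli theorems give a limit, weak in $L^1$ at each time, that satisfies \eqref{weak}. By convexity it satisfies \eqref{Hthm} integrated from time $0$. By \eqref{stab}, solutions with bounded moments are unique. Restarting the construction at any later time therefore gives \eqref{Hthm} between any two times.

\emph{Step 2.} In general, apply Step 1 to $b_n=\min(b,n)$ and to truncations of $G_0$, renormalized and recentered. Call the solutions $G^n$. H\"older's inequality gives $M_{k+\gamma}\gtrsim M_k^{1+\gamma/(k-2)}$, so \eqref{P2} yields $M_k\lesssim1+t^{-(k-2)/\gamma}$ on bounded time intervals, uniformly in $n$. By interpolation, $M_{\gamma+p}$ is bounded by a fixed integrable function of $t$. Since $|\cC\psi|\lesssim|z|^p$ for $\psi\in C^2_c$, the $G^n$ are weakly equicontinuous up to $t=0$. We obtain a limit $G$ that satisfies \eqref{weak}. It has initial datum $G_0$, because the energies of the $G^n$ are uniformly Lipschitz in time. If $b$ is integrable, \eqref{Hthm} follows from uniqueness and Step 1.

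\emph{Step 3.} Suppose $\int b\,d\sigma=\infty$. By Fatou's lemma, for almost every $t$ the entropy productions of $f_n=G^n_t$ are bounded along a subsequence. It suffices to show $H(f_n)\to H(G_t)$ along it, since \eqref{Hthm} integrated from time $t$ then passes to the limit.

Take $b_*\le b$ as in \eqref{jac}, with $J=\int b_*d\sigma$ large. Let $Q^+_*$ be the gain operator for the kernel $k(z)b_*$, where $k(z)=\min(|z|,1)^\gamma$. By the Cauchy--Schwarz inequality,
\[
\|J^{-1}Q_*^+(f_n,f_n)-(k*f_n)f_n\|_{L^1}\lesssim J^{-1/2}\quad\text{for large }n.
\]
The functions $k*f_n$ are bounded below and converge locally uniformly. It is a consequence of Lions' regularity theorem \cite{Lions} that a gain operator with bounded kernel maps weakly compact sets of $L^1$ to relatively compact ones. As $J$ is arbitrary, $f_n\to G_t$ strongly in $L^1$.

By weak compactness, for each $v$ the set of $v_*$ with $f_n(v_*)\ge c$ and $|z|\ge c$ has measure at least $c$. By \eqref{jac}, the pairs $(v_*,\sigma)$ with $\max(f_n',f_{n*}')>f_n(v)^{1/4}$ have $b_*$-measure at most $C(b_*)f_n(v)^{-1/4}$. Keeping only the remaining pairs in the entropy production, we get $\int_{\{f_n>K\}}f_n\log f_n\lesssim1/J$ for $K=K(b_*)$ large. Thus $f_n\log f_n$ is uniformly integrable, and the entropies converge.
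\end{proof}

Step 3 also applies to the truncations used in \cite[Proposition 2.2]{K}. The solutions constructed there are therefore weak solutions in our sense.

\section{Collision dominated behavior for a model equation}\label{S3}
For a weak solution of \eqref{model} we put
\[
T_t=\frac13\int|w|^2G_t,\qquad f_t(v)=T_t^{3/2}G_t(T_t^{1/2}v),\qquad\eta_t=\nu_tT_t^{\gamma/2},\qquad\cH_t=H(f_t|\mu).
\]

\begin{thm}\label{T3}
Assume the following.
\begin{enumerate}
\item[(I)] As $t\to\infty$, $\nu_t'/\nu_t\to0$ and $L_t\to A$, where $\tr A=0$ and $A+A^\top\ne0$.
\item[(II)] Either $A^2=0$, or $\inf_t\,\nu_t\exp\big(-\frac\gamma3\int_0^t\tr L\big)>0$.
\end{enumerate}
Then for every weak solution of \eqref{model} we have $\eta_t\to\infty$ and
\begin{gather}
\eta_t(f_t-\mu)\to\mu\varphi_A\ \text{ in every }L^1_k,\qquad\eta_t^2\cH_t\to\tfrac12\|\varphi_A\|_\mu^2,\label{T3a}\\
\eta_t'=\Big(\frac{\nu_t'}{\nu_t}-\frac\gamma3\tr L_t\Big)\eta_t+\frac\gamma3a(A)+o(1).\label{T3b}
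\end{gather}
\end{thm}

\paragraph{Preparation.}
Let $\Pi_t=\int v\cdot L_tv\,(f_t-\mu)$ and $\alpha_t=(\tr L_t+\Pi_t)/3$, and write $D=D(f_t)$. Then $T'=-2\alpha T$, and rescaling \eqref{weak} and \eqref{Hthm} gives
\begin{equation}\label{feq}
\partial_tf=\dv((L-\alpha)vf)+\eta Q(f,f),\qquad\frac{\eta'}\eta=\frac{\nu'}\nu-\gamma\alpha,\qquad\cH'\le-\eta D-\Pi.
\end{equation}
Since $\alpha$ is bounded, $\log\eta$ is Lipschitz. The function $Y=\log\eta-\gamma\cH/3\le\log\eta$ satisfies
\begin{equation}\label{Y}
Y'\ge\frac{\nu'}\nu-\frac\gamma3\tr L+\frac\gamma3\eta D.
\end{equation}
By \eqref{P2}, the moments of $f$ obey $M_k'\le CM_k+\eta(CM_k-cM_k^{1+\gamma/k})$. Integrating over $[t-1,t]$, we find
\begin{equation}\label{mom}
t\ge2\ \text{ and }\ \eta_t\ge\eta_*>0\quad\Longrightarrow\quad\|f_t\|_{L^1_k}\le C(k,\eta_*).
\end{equation}

\subsection{Estimates on the entropy production}
In this subsection $f$ is a normalized density, and constants may depend on bounds for its moments. We write
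\[
u=\sqrt f-\sqrt\mu,\qquad m=\|u\|_{L^2}^2,\qquad\cH=H(f|\mu),\qquad D=D(f).
\]
H\"older's inequality gives
\begin{equation}\label{hold}
\|f-\mu\|_{L^1_k}\lesssim m^{1/2},\qquad\int\jp v^ku^2\lesssim m^{3/4}.
\end{equation}
We also have
\begin{equation}\label{Om}
\cH=\int u^2\,\Omega(f/\mu),\qquad\Omega(x)=\frac{x\log x-x+1}{(\sqrt x-1)^2},
\end{equation}
where $\Omega$ is continuous on $[0,\infty)$, $\Omega\ge1$ and $\Omega(1)=2$. In particular $m\le\cH$.

Fix $b_0=\min(b,1)\one_{\theta\ge\theta_0}$ with $\theta_0>0$ so small that $\int b_0\,d\sigma>0$. Let $P_l$ be the Legendre polynomials. The numbers $\int b_0(1-P_l(\cos\theta))\,d\sigma$, $l\ge1$, are positive and tend to $\int b_0\,d\sigma$. Expansion in spherical harmonics therefore gives
\begin{equation}\label{sph}
\iint b_0(n\cdot\sigma)\,(U(\sigma)-U(n))^2\,d\sigma\,dn\gtrsim\iint(U(\sigma)-U(n))^2\,d\sigma\,dn.
\end{equation}
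Baranger and Mouhot \cite[Theorem 1.1]{BM} proved the spectral gap for product kernels whose kinetic factor is bounded below at infinity, in particular for $B=\one_{|z|\ge1}$. With \eqref{sph} this yields
\begin{equation}\label{gap}
\int b_0\one_{|z|\ge1}\,\mu\mu_*(\Delta\varphi)^2\,d\sigma\,dv_*\,dv\gtrsim\|\varphi^\perp\|_\mu^2,
\end{equation}
where $\varphi^\perp$ is the component of $\varphi$ orthogonal to the collision invariants.

The next two lemmas belong to the line of entropy production estimates of \cite{CC,V}. They use neither smoothness nor a lower bound on $f$. A linear bound $\cH\lesssim D$ is false in general \cite{BC}, which explains the tail term in Lemma \ref{ent}.

\begin{lem}\label{hell}
We have $m\lesssim D$.
\end{lem}
\begin{proof}
By $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ and \eqref{sph},
\[
D\gtrsim\mathcal K:=\int|z|^\gamma\big(\sqrt{f'f'_*}-\sqrt{ff_*}\big)^2\,d\sigma\,dv_*\,dv.
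\]
With $\varphi=u/\sqrt\mu$ we have
\begin{equation}\label{exp}
\sqrt{f'f'_*}-\sqrt{ff_*}=\sqrt{\mu\mu_*}\,\Delta\varphi+(u'u'_*-uu_*).
\end{equation}
So \eqref{gap} gives $\|\varphi^\perp\|_\mu\lesssim\mathcal K^{1/2}+m$. For a collision invariant $\psi$, normalization and \eqref{hold} give $2\jp{\varphi,\psi}_\mu=-\int u^2\psi=O(m^{3/4})$. Hence $m^{1/2}\lesssim\mathcal K^{1/2}+m^{3/4}$, which proves the lemma for small $m$.

Since $m\le2$, it remains to show that $m$ is small when $\mathcal K$ is. Let $Q_{\rm hs}$ be the hard sphere operator. The Cauchy--Schwarz inequality and $\gamma\le2$ give $\|Q_{\rm hs}(f,f)\|_{L^1_2}\lesssim\mathcal K^{1/2}$. Let $F_\tau$ be the conservative solution of $\partial_\tau F=Q_{\rm hs}(F,F)$ with $F_0=f$. Its fourth moment stays bounded by \eqref{P2}, so \eqref{stab} gives $\|F_\tau-f\|_{L^1_2}\lesssim e^{C\tau}\mathcal K^{1/2}$. Lu and Mouhot \cite[Theorem 1.5]{LM} proved that $\|F_\tau-\mu\|_{L^1_2}\le Ce^{-c\tau}$, with constants that are uniform over all normalized data. Thus $m\le\|f-\mu\|_{L^1}\lesssim e^{C\tau}\mathcal K^{1/2}+e^{-c\tau}$ for every $\tau>0$.
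\end{proof}

Put $\beta=\min(\gamma,1)$. For $E\subset\R^3$, let $D_E$ be the part of the integral defining $D$ in which $v\in E$.

\begin{lem}\label{ent}
There are $K,m_1,c_0>0$ with the following property. Let $m\le\bar m\le m_1$ with $\bar m>0$, let $E=\{f>3K\mu\}$ and let $R=(\log(1/\bar m))^{1/(2-\beta)}$. Then
\begin{equation}\label{ent1}
\int_Ef\log\frac f\mu\lesssim D_E+\int_Eu^2+\bar m\int_Ee^{-c_0|v|^2}+\bar m^{5/4}+\int_{|v|>R}\jp v^2f,
\end{equation}
and consequently
\begin{equation}\label{ent2}
\cH\lesssim D+\bar m+\int_{|v|>R}\jp v^2f.
\end{equation}
Moreover, without any smallness of $m$,
\begin{equation}\label{ent3}
D\gtrsim\min(\cH,1)^2.
\end{equation}
\end{lem}
\begin{proof}
Fix $v$ and consider the pairs $(v_*,\sigma)$ with
\[
\theta_0\le\theta\le\tfrac\pi2,\qquad|v_*|\le2,\qquad|z|\ge1,\qquad f_*\ge\mu_*/4,\qquad(u')^2+(u'_*)^2\le C\bar m.
\]
If $m_1$ is small and $C$ is large, Chebyshev's inequality and \eqref{jac} show that these pairs have measure at least $c$ for $b_0\,d\sigma\,dv_*$. For such a pair $|z|\gtrsim\jp v$. Also $|v'-v_*|$ and $|v'_*-v_*|$ are at least $c|z|$, so $\mu'+\mu'_*\lesssim e^{-4c_0|v|^2}$ for some $c_0>0$. Using $f\le2\mu+2u^2$ and $\mu'\mu'_*=\mu\mu_*$, we get
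\[
ff_*\gtrsim f(v),\qquad f'f'_*\lesssim Z(v):=\mu(v)+\bar me^{-4c_0|v|^2}+\bar m^2.
\]
For $K\ge e$ large enough it follows that
\begin{equation}\label{star}
D_E\gtrsim\int_{E\cap\{f\ge KZ\}}\jp v^\gamma f\log\frac fZ.
\end{equation}

Write $\log(f/\mu)=\log(f/Z)+\log(Z/\mu)$. On $E$ we have $f\lesssim u^2$. So by \eqref{star} the first term contributes at most $C(D_E+\int_Eu^2)$. The second term is at most $C\jp v^2$. Off $E$ the function $\Omega(f/\mu)$ is bounded. If $0<m\le m_1$, the choice $\bar m=m$, together with \eqref{hold} and Lemma \ref{hell}, now gives $\cH\lesssim D+D^{1/2}$. If $m>m_1$, then $D\gtrsim1$. This proves \eqref{ent3}.

For \eqref{ent1} it remains to integrate $f\log(Z/\mu)$ over $E\cap\{|v|\le R\}$. Let $\tilde Z=\bar me^{-2c_0|v|^2}+\bar m^{3/2}$. We distinguish three regions.
\begin{itemize}
\item Where $Z\le3\mu$, the contribution is at most $C\int_Eu^2$.
\item Where $f\le3K\tilde Z$, it is at most $C\bar m\int_Ee^{-c_0|v|^2}+C\bar m^{3/2}R^5$, and $\bar m^{3/2}R^5\lesssim\bar m^{5/4}$.
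\item Elsewhere $Z\le\frac32(Z-\mu)$, so $f/Z\ge2K\min(e^{2c_0|v|^2},\bar m^{-1/2})$. Since $\jp v^{2-\gamma}\lesssim\log(1/\bar m)$ for $|v|\le R$, this gives $\jp v^2\lesssim\jp v^\gamma\log(f/Z)$. By \eqref{star}, the contribution is at most $CD_E$.
\end{itemize}
This proves \eqref{ent1}, and \eqref{ent2} follows with \eqref{Om}.
\end{proof}

\subsection{Lower bound on the collision frequency}
\begin{pro}\label{low}
Under the assumptions of Theorem \ref{T3}, $\liminf_{t\to\infty}\eta_t>0$.
\end{pro}
Under the second alternative in (II), this follows by integrating \eqref{Y}. In the rest of this subsection we assume $A^2=0$. Then $A$ has rank one, and in suitable orthonormal coordinates $-Aw=K_0w_2e_1$ with $K_0>0$.

Let $\lambda>0$ be small and put $\kappa=\lambda^{3/2}$ and $r_t=(\kappa/\nu_t)^{1/\gamma}$. The density $\tilde G_t(w)=r_t^3G_t(r_tw)$ satisfies \eqref{weak} with $\nu$ replaced by the constant $\kappa$ and $L$ replaced by $\tilde L=L+(r'/r)I$. By (I), $\tilde L_t\to A$. The temperature of $\tilde G_t$ is $(\eta_t/\kappa)^{2/\gamma}$.

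Choose a smooth convex $\Phi$ with $\Phi=0$ on $[0,1]$, $\Phi'>0$ on $(1,\infty)$ and $\Phi'=1$ on $[2,\infty)$. Define
\[
e=(\sin\lambda,\cos\lambda,0),\qquad|w|_e=\big((e\cdot w)^2+w_3^2/16\big)^{1/2},\qquad\psi(w)=\Phi(|w|_e),\qquad J_t=\int\psi\,\tilde G_t.
\]
The function $\psi$ is convex, has bounded Hessian and satisfies $0\le\psi\le|w|$. We think of $J$ as the size of the fast population. The shear amplifies $e\cdot w$ at a rate of order $\lambda$, up to an error of order $\lambda^2$. The collision rate $\kappa$ is chosen to lie between these two.

\begin{lem}\label{grow}
If $\lambda$ is small enough, there are $\eta_0,c_1,t_0>0$ such that $J_t'\ge c_1J_t$ whenever $t\ge t_0$ and $\eta_t\le\eta_0$.
\end{lem}
\begin{proof}
Let $\xi(w)=\Phi'(|w|_e)$, so that $|\nabla\psi|\le\xi\le1$ and $\psi\le|w|\xi$. By rotation invariance, the constants in Steps 1 and 2 do not depend on $\lambda$.

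\emph{Step 1: three bounds on $\cC\psi$.} By convexity and \eqref{param}, the mean of $\Delta\psi$ over $\omega$ is at least $-\sin^2(\theta/2)|z|(\xi+\xi_*)$. Hence
\begin{equation}\label{C1}
\cC\psi(w,w_*)\ge-C|z|(\xi+\xi_*).
\end{equation}

Next, there is $R_0\ge2$ such that
\begin{equation}\label{C2}
\cC\psi(w,w_*)\ge c|w|\qquad\text{for }|w|\ge R_0,\ |w_*|\le1.
\end{equation}
To see this, take any sequence with $|w|\to\infty$, $w/|w|\to n$ and $|w_*|\le1$. Since $\psi=|\cdot|_e+O(1)$,
\[
\Delta\psi/|w|\to\tfrac12|n+\sigma|_e+\tfrac12|n-\sigma|_e-|n|_e.
\]
The seminorm $|\cdot|_e$ is Euclidean on the plane spanned by $e$ and $e_3$. So the limit is positive for all $\sigma$ outside a great circle. The means over $\omega$ of $\Delta\psi/|w|$ are at least $-C\theta^2$. Fatou's lemma in $\theta$ then gives $\liminf\cC\psi/|w|>0$, which proves \eqref{C2}.

Finally, suppose $e\cdot w=0$, $|w|_e\ge1$ and $w_*=0$. By \eqref{param}, the mean over $\omega$ of $|e\cdot w'|$ is $|w|\sin\theta/\pi$, and that of $w'_3$ is $\cos^2(\theta/2)w_3$. Note that $1-\cos^4(\theta/2)\le\sin^2\theta$ and $\pi^2<16$. By Jensen's inequality, the mean of $|w'|_e$ is at least
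\[
\Big(\frac{|w|^2\sin^2\theta}{\pi^2}+\frac{\cos^4(\theta/2)\,w_3^2}{16}\Big)^{1/2}>|w|_e.
\]
Since $\Phi$ is convex and strictly increasing on $[1,\infty)$, and $\psi(w'_*)\ge0=\psi(0)$, we get $\cC\psi(w,0)>0$. By continuity and compactness there is $\delta\in(0,1/2)$ such that
\begin{equation}\label{C3}
\cC\psi(w,w_*)\ge c\qquad\text{for }|w|\le R_0,\ |w|_e\ge1,\ |e\cdot w|\le\delta,\ |w_*|\le\delta.
\end{equation}

\emph{Step 2: the collision term.} Let $\Theta(w)=\xi(w)$ for $|w|<R_0$ and $\Theta(w)=|w|^{1+\gamma}$ otherwise. Let $S=\{|w|<R_0,\ |e\cdot w|>\delta\}$. Call $w$ slow if $|w|\le\delta$. Both $\xi$ and $\Theta$ vanish at slow velocities. From \eqref{C1}--\eqref{C3} we obtain
\[
|z|^\gamma\cC\psi(w,w_*)\ge\begin{cases}
0&\text{if $w$ and $w_*$ are slow},\\
c\,\Theta(w)-C\xi(w)\one_S(w)&\text{if only $w_*$ is slow},\\
-C(\Theta(w)+\Theta(w_*))&\text{if neither is slow}.
\end{cases}
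\]
For the last line, note that $|z|^{1+\gamma}\lesssim\Theta(w)+\Theta(w_*)$ as soon as one of the two velocities has length at least $R_0$. If $\vartheta=\int_{|w|>\delta}\tilde G$, it follows that
\[
\jp{Q(\tilde G,\tilde G),\psi}\ge\big(c(1-\vartheta)-C\vartheta\big)\int\Theta\,\tilde G-C\int_S\xi\,\tilde G.
\]
The first coefficient is at least $c/2$ if $\vartheta$ is small. By Chebyshev's inequality $\vartheta\le3\delta^{-2}(\eta/\kappa)^{2/\gamma}$, so this holds for $\eta\le\eta_0$ if $\eta_0/\kappa$ is small.

\emph{Step 3: the drift term.} We have $w_2=(e\cdot w)\cos\lambda-(e^\perp\cdot w)\sin\lambda$ with $e^\perp=(\cos\lambda,-\sin\lambda,0)$. Wherever $\xi>0$, this gives
\[
-Aw\cdot\nabla\psi=K_0\,\xi\,\frac{w_2\,(e\cdot w)\sin\lambda}{|w|_e}\ge K_0\,\xi\Big(\sin\lambda\cos\lambda\,\frac{(e\cdot w)^2}{|w|_e}-\lambda^2|w|\Big).
\]
On $S$ the last fraction is at least $\delta^2/R_0$. Everywhere, $|w|\xi\lesssim\Theta$. Adding the collision term, we find
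\[
J'\ge(c\lambda-C\kappa)\int_S\xi\,\tilde G+\big(c\kappa-C\lambda^2-C|\tilde L-A|\big)\int\Theta\,\tilde G.
\]
Since $\kappa=\lambda^{3/2}$, both coefficients are bounded below by a positive constant if $\lambda$ is small and $t$ is large. The lemma follows because $\psi\lesssim\Theta$.
\end{proof}

We now fix $\lambda$. To start the growth we need some fast particles. The geometric part of the next proof is the spreading argument of \cite{PW,Fou}.

\begin{lem}\label{seed}
Let $(\Gamma_t)_{t\in[0,1]}$ be a weakly continuous family of probability measures, none of them a Dirac mass, with all moments bounded. If it satisfies \eqref{weak} for some continuous $L$ and $\nu>0$, then $\int\psi\,d\Gamma_t>0$ for some $t$.
\end{lem}
\begin{proof}
For each open ball $O$ with rational center and radius, the set $\{t:\Gamma_t(O)=0\}$ is closed. By Baire's theorem, some $t\in(0,1)$ lies on the boundary of none of these sets. Let $\Sigma$ be the support of $\Gamma_t$.

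If such a ball $O$ misses $\Sigma$, then $\Gamma_{t'}(O)=0$ for all $t'$ near $t$. Apply \eqref{weak} to a smooth $\chi\ge0$ with $\{\chi>0\}=O$. This gives $\iint|z|^\gamma\cC\chi\,d\Gamma_td\Gamma_t=0$. On $\Sigma\times\Sigma$ the continuous function $\cC\chi$ equals $\int b(\chi'+\chi'_*)\,d\sigma\ge0$, so it vanishes there.

Fix $\theta_1\in(0,\pi/2]$ in the essential support of $b$. We have shown that $w,w_*\in\Sigma$ implies $w',w'_*\in\Sigma$ for every collision with angle $\theta_1$. Any two points of $S^2$ are joined by finitely many steps of angle $\theta_1$. Hence $\Sigma$ contains the whole sphere with diameter $[w,w_*]$. Applying this to the chords of that sphere, we see that $\Sigma$ contains the concentric sphere that is $\sqrt2$ times larger. Since $\Sigma$ has two distinct points, it contains arbitrarily large spheres, and so it meets $\{\psi>0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
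While $\eta\le\eta_0$, the temperature of $\tilde G$ is bounded, and hence $J\le C$. Suppose that $\eta\le\eta_0$ on a half-line. Then $J>0$ at some late time by Lemma \ref{seed}, and $J\to\infty$ by Lemma \ref{grow}, a contradiction. So $\eta>\eta_0$ at arbitrarily large times.

Next, there is $j_0>0$ such that $\max_{[t,t+1]}J\ge j_0$ whenever $t$ is large and $\eta_t=\eta_0$. Otherwise this maximum tends to zero along times $t_n\to\infty$ with $\eta_{t_n}=\eta_0$. On $[t_n,t_n+1]$ we have $\eta\approx1$. So the temperature of $\tilde G$ is bounded above and below there, and its moments are bounded by \eqref{mom}. By \eqref{weak}, a subsequence of $\tilde G_{t_n+\cdot}$ converges to a family $\Gamma$ as in Lemma \ref{seed}, with $L=A$ and $\nu=\kappa$. But $\int\psi\,d\Gamma_t=0$ for all $t$, a contradiction.

Now let $(t,t')$ be a maximal interval on which $\eta<\eta_0$, with $t$ large and $t'>t+1$. Lemma \ref{grow} gives $j_0e^{c_1(t'-t-1)}\le C$. So these intervals have bounded length. Since $\log\eta$ is Lipschitz, $\eta$ is bounded below.
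\end{proof}

\subsection{Convergence to equilibrium}
By Proposition \ref{low} and \eqref{mom}, all moments of $f_t$ are bounded for $t\ge2$. Lemmas \ref{hell} and \ref{ent} thus apply with constants independent of $t$. From now on $t$ is large.

\begin{pro}\label{rate}
We have $\eta_t\to\infty$ and $\cH_t\lesssim\eta_t^{-2}$. With $R_t=(\frac12\log\eta_t)^{1/(2-\beta)}$, we also have
\begin{equation}\label{tail}
\int_{|v|>R_t}\jp v^2f_t=o(\eta_t^{-2}).
\end{equation}
\end{pro}
\begin{proof}
\emph{Step 1: $\eta\to\infty$.} For $y=\int v\cdot Av\,f$, equation \eqref{feq} gives
\[
y'=-\int(L-\alpha)v\cdot(A+A^\top)v\,f+\eta\jp{Q(f,f),v\cdot Av}.
\]
If $f$ is replaced by $\mu$, the right side becomes $-\tr((A+A^\top)L)$, which tends to $-\frac12\tr((A+A^\top)^2)<0$. By \eqref{hold} and Lemma \ref{hell}, we obtain $|y|\lesssim\sqrt D$ and $y'\le-c+C\eta\sqrt D$. Testing against a bump function on $[t,t+1]$ gives $\int_t^{t+1}\eta\sqrt D\gtrsim1$. By the Cauchy--Schwarz inequality,
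\[
\int_t^{t+1}\eta D\gtrsim1/\eta_t.
\]
If $\cH\ge1$ almost everywhere on $[t,t+1]$, this integral is at least $c$ by \eqref{ent3}. Otherwise $Y\ge\log\eta-\gamma/3$ at some point of the interval, and \eqref{Y} gives $\eta_t\lesssim e^{Y_{t+1}}$. In both cases, \eqref{Y} and (I) yield
\[
Y_{t+1}\ge Y_t+c\min(1,e^{-Y_{t+1}})-o(1).
\]
So for any level $\bar Y$ and all large $t$, either $Y_{t+1}\ge\bar Y$ or $Y_{t+1}\ge Y_t+c(\bar Y)$. Together with $Y'\ge-C$, this implies $Y\to\infty$, and hence $\eta\to\infty$.

\emph{Step 2: a first rate.} Since $|\Pi|\lesssim\sqrt D$, \eqref{feq} gives
\begin{equation}\label{Hineq}
\cH'\le-\tfrac12\eta D+C/\eta.
\end{equation}
By \eqref{ent3}, $\cH'\le-1$ at late times at which $\cH\ge1/2$. So eventually $\cH\le1$. Then $x=\eta\cH$ satisfies $x'\le Cx+C-cx^2$, and hence $m\le\cH\lesssim1/\eta$.

\emph{Step 3: the tail.} Fix a large $t_*$ and work on $[t_*-1,t_*]$, where $\eta\approx\eta_*:=\eta_{t_*}$. Put
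\[
\bar m=\max(m,\eta_*^{-2}),\qquad R_*=R_{t_*},\qquad\varrho=4\sqrt{\log\eta_*}.
\]
Choose an even $k\ge4$ with $(k-2)/(2-\beta)>(k+\gamma)/2$, which is possible since $\beta>0$. Then, as $t_*\to\infty$,
\begin{equation}\label{kchoice}
R_*^{2-k}=o(\varrho^{-k-\gamma}),\qquad\varrho=o(R_*).
\end{equation}
Let $0\le\chi\le1$ be smooth, with $\chi=0$ for $|v|\le1$ and $\chi=1$ for $|v|\ge2$. Put $\Psi=\jp v^k\chi(v/\varrho)$, $W=\int\Psi f$ and $\mathcal T=\{|v|>\varrho/\sqrt2\}$.

By conservation of energy, $\cC\Psi(v,v_*)=0$ unless $v$ or $v_*$ lies in $\mathcal T$. For the other pairs we use \eqref{P1} and the bound $|\cC(\jp\cdot^k-\Psi)|\lesssim\varrho^{k-2}|z|^2$. On $\mathcal T$ we have $\int|z|^\gamma f_*\,dv_*\gtrsim\jp v^\gamma$. By symmetry and the moment bounds,
\[
\jp{Q(f,f),\Psi}\le\int_{\mathcal T}\big(-c\jp v^{k+\gamma}+C\jp v^{k-2+\gamma}+C\varrho^{k-2}\jp v^{2+\gamma}\big)f
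\le-\frac c2\int_{\mathcal T}\jp v^{k+\gamma}f+C\varrho^{k+\gamma}\int_{\mathcal T}f.
\]
Here $\int_{\mathcal T}f\le2m+2\int_{\mathcal T}\mu\lesssim\bar m\lesssim D+\eta_*^{-2}$. The drift contributes at most $C\int_{\mathcal T}\jp v^kf$ to $W'$, and this is absorbed because $\eta$ is large. Hence
\begin{equation}\label{Wineq}
W'\le-c\eta W+C\eta\varrho^{k+\gamma}(D+\eta_*^{-2}).
\end{equation}

\emph{Step 4: the sharp rate.} By Step 2, $\log(1/\bar m)\ge\frac12\log\eta_*$. So \eqref{ent2} and \eqref{kchoice} give
\[
\cH\lesssim D+\eta_*^{-2}+R_*^{2-k}W\lesssim D+\eta_*^{-2}+\varrho^{-k-\gamma}W.
\]
Let $\mathcal F=\cH+\varepsilon\varrho^{-k-\gamma}W$ with a small constant $\varepsilon>0$. By \eqref{Hineq} and \eqref{Wineq},
\[
\mathcal F'\le-c\eta_*\mathcal F+C/\eta_*\qquad\text{on }[t_*-1,t_*].
\]
As $\mathcal F$ is bounded, $\mathcal F_{t_*}\lesssim\eta_*^{-2}$. This gives the bound on $\cH$, and with \eqref{kchoice} it gives \eqref{tail}.
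\end{proof}

\subsection{The first order term}
We identify the correction by weak compactness and convexity. This is the method of Bardos, Golse and Levermore \cite{BGL} for hydrodynamic limits, applied here on the time scale of collisions.

\begin{lem}\label{dense}
Polynomials are dense in $\mathcal D$ for the norm $(\|\varphi\|^2_\mu+\cE(\varphi,\varphi))^{1/2}$.
\end{lem}
\begin{proof}
Decompose $U=\varphi+\varphi_*$ into spherical harmonics $U_l$ in the variable $z/|z|$. Then
\[
\cE(\varphi,\varphi)=\frac12\sum_l\lambda_l\iint|z|^\gamma U_l^2\,\mu\mu_*,\qquad\lambda_l=\int b\,(1-P_l(\cos\theta))\,d\sigma\lesssim l^2.
\]
Let $\mathcal O_\tau$ be the Ornstein--Uhlenbeck semigroup, on $\R^3$ or on $\R^6$. It maps $U$ to $\mathcal O_\tau\varphi+(\mathcal O_\tau\varphi)_*$. It commutes with rotations of $z$ at fixed $v+v_*$, and hence with $U\mapsto U_l$. Since $\gamma<3$, we have $\mathcal O_\tau(|z|^{-\gamma})\lesssim|z|^{-\gamma}$ for $\tau\le1$. The Cauchy--Schwarz inequality then gives $|z|^\gamma(\mathcal O_\tau U_l)^2\lesssim\mathcal O_\tau(|z|^\gamma U_l^2)$, and the same for any function in place of $U_l$. So $\mathcal O_\tau$ is uniformly bounded on $L^2(|z|^\gamma\mu\mu_*\,dv\,dv_*)$ for $\tau\le1$, and by density it is strongly continuous there. Dominated convergence in $l$ gives $\mathcal O_\tau\varphi\to\varphi$ in $\mathcal D$ as $\tau\to0$.

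The Hermite component $\varphi_n$ of degree $n$ involves only $l\le n$. As $|z|^\gamma\le1+|z|^2$, we get $\cE(\varphi_n,\varphi_n)\lesssim n^3\|\varphi_n\|_\mu^2$. Thus the series $\mathcal O_\tau\varphi=\sum e^{-n\tau}\varphi_n$ converges in $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $a=a(A)$ and put
\[
\varphi_t=2\eta_tu_t/\sqrt\mu,\qquad q_t=\eta_t\big(\sqrt{f'f'_*}-\sqrt{ff_*}\big).
\]
By Proposition \ref{rate}, $\|\varphi_t\|_\mu$ is bounded. By \eqref{hold} and \eqref{exp},
\begin{equation}\label{lin}
\eta_t(f_t-\mu)=\mu\varphi_t+o(1)\ \text{ in }L^1_k,\qquad q_t=\tfrac12\sqrt{\mu\mu_*}\,\Delta\varphi_t+o(1)\ \text{ in }L^2(d\sigma\,dv_*\,dv).
\end{equation}
Recall also that $\int Bq_t^2\le\eta_t^2D$.

\emph{Step 1: weak convergence.} Let $t_n\to\infty$ and introduce the time $\tau=\eta_{t_n}(t-t_n)$. On bounded $\tau$-intervals, $\eta_t/\eta_{t_n}\to1$ uniformly. Along a subsequence, $\varphi_t$ converges weakly-$*$, locally in $\tau$, to a function $\varphi(\tau)$. This limit is bounded in $\|\cdot\|_\mu$ on all of $\R$ and is orthogonal to the collision invariants. By \eqref{Hineq} and $\cH\lesssim\eta^{-2}$, the integrals $\int\eta^2D\,d\tau$ over bounded intervals are bounded. Apply \eqref{lin} and weak lower semicontinuity to the kernels $\min(B,j)$, and let $j\to\infty$. This shows $\varphi\in L^2_{\rm loc}(\R;\mathcal D)$.

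For a polynomial $\psi$, \eqref{feq} reads
\[
\frac d{d\tau}\,\eta_{t_n}\int(f-\mu)\psi=-\int(L-\alpha)v\cdot\nabla\psi\,f+\eta\jp{Q(f,f),\psi}.
\]
The right side is bounded, so $\jp{\varphi_t,\psi}_\mu$ converges locally uniformly in $\tau$. Moreover $\alpha\to0$, and the terms quadratic in $f-\mu$ are $O(1/\eta)$. In the limit we obtain
\[
\frac d{d\tau}\jp{\varphi,\psi}_\mu=-\jp{v\cdot Av,\psi}_\mu-\cE(\varphi,\psi)=-\cE(\varphi-\varphi_A,\psi).
\]
By Lemma \ref{dense} this holds for all $\psi\in\mathcal D$. The energy identity and \eqref{gap} give $\frac d{d\tau}\|\varphi-\varphi_A\|_\mu^2\le-c\|\varphi-\varphi_A\|_\mu^2$. Boundedness as $\tau\to-\infty$ forces $\varphi\equiv\varphi_A$. Evaluating at $\tau=0$, we conclude that $\varphi_t\rightharpoonup\varphi_A$ as $t\to\infty$. In particular,
\[
\eta_t\Pi_t\to\jp{v\cdot Av,\varphi_A}_\mu=-a.
\]
Inserting this into the equation for $\eta$ in \eqref{feq} proves \eqref{T3b}.

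\emph{Step 2: times of minimal production.} Let $E=E_t$ be as in Lemma \ref{ent}. Then $\int_E\mu\lesssim m\to0$. By \eqref{lin}, both $q_t$ and $\one_{v\notin E}\,q_t$ converge weakly in $L^2(d\sigma\,dv_*\,dv)$ to $q_\infty=\frac12\sqrt{\mu\mu_*}\,\Delta\varphi_A$. Since $\int Bq_\infty^2=a$, lower semicontinuity gives
\begin{equation}\label{lsc}
\liminf_{t\to\infty}\eta^2(D-D_E)\ge a.
\end{equation}
Put $\Lambda_t=\eta_t^2\cH_t$ and $\Lambda_\infty=\frac12\|\varphi_A\|_\mu^2$. We claim that $\Lambda\to\Lambda_\infty$ along any sequence $t_n\to\infty$ on which $\eta^2D\to a$.

Along such a sequence $\eta^2D_E\to0$ by \eqref{lsc}. Also $\int B(q_t-q_\infty)^2\to0$, because weak convergence is accompanied by convergence of the norms. By \eqref{lin} and \eqref{gap}, $\|\varphi_t-\varphi_A\|_\mu\to0$. So $\eta^2u^2\to\frac14\mu\varphi_A^2$ in $L^1$, and $\eta^2\int_Eu^2\to0$. Now \eqref{ent1} with $\bar m=\max(m,\eta^{-2})$, together with \eqref{tail}, shows that $E$ contributes $o(\eta^{-2})$ to the integral \eqref{Om}. Off $E$, the factor $\Omega(f/\mu)$ is bounded and tends to $2$ in $\mu$-measure. This proves the claim.

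\emph{Step 3: strong convergence.} Let $\varepsilon>0$. By Step 2 there is $\delta>0$ such that, for large $t$, the inequality $\Lambda_t>\Lambda_\infty+\varepsilon$ implies $\eta^2D\ge a+\delta$. On the other hand, \eqref{feq} and Step 1 give
\[
\Lambda'\le-\eta\,(\eta^2D-a-o(1)).
\]
So $\Lambda$ falls to the level $\Lambda_\infty+\varepsilon$ and stays below it. Hence $\limsup\Lambda_t\le\Lambda_\infty$.

Let $\chi_t=\min(\Omega(f_t/\mu)/2,1)^{1/2}$. This function takes values in $[2^{-1/2},1]$ and tends to $1$ in $\mu$-measure. Thus $\chi_t\varphi_t\rightharpoonup\varphi_A$, while $\frac12\|\chi_t\varphi_t\|_\mu^2\le\Lambda_t$ by \eqref{Om}. It follows that $\Lambda_t\to\Lambda_\infty$ and that $\chi_t\varphi_t\to\varphi_A$ strongly. Hence $\varphi_t\to\varphi_A$ strongly as well, and \eqref{lin} gives \eqref{T3a}.
\end{proof}

\section{Application to homoenergetic solutions}\label{S4}
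\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that, in the setting of Theorem \ref{T3}, we have $t(\nu'/\nu-\frac\gamma3\tr L)\to-q$ for some $q\ge0$. By \eqref{T3b}, the function $y=\eta/t$ satisfies $ty'=-(1+q+o(1))y+\gamma a/3+o(1)$. Therefore
\begin{equation}\label{etaas}
\eta_t\sim\frac{\gamma a}{3(1+q)}\,t.
\end{equation}
In all three cases $A^2=0\ne A$, so that $\tr A=0$, $A+A^\top\ne0$ and (II) holds.

\emph{Simple shear.} Here $\nu=\rho_0$ and $L=A$. So (I) holds, $q=0$ and $T^{\gamma/2}=\eta/\rho_0$.

\emph{Simple shear with decaying planar dilatation/shear.} Here $\nu_t=\rho_0/(1+\ell t)$ and $\tr L_t=\ell/(1+\ell t)$. So (I) holds and $q=1+\gamma/3$. Thus $\eta_t\sim\gamma at/(\gamma+6)$, and $T_t^{\gamma/2}=(1+\ell t)\eta_t/\rho_0$.

\emph{Combined orthogonal shear.} As in \cite{K}, we use the time $\tau=t+t^2/2$. Then $G$ is a weak solution of \eqref{model} with the trace-free matrix $(L_0+tA)/(1+t)$, which tends to $A$, and with $\nu_\tau=\rho_0(1+2\tau)^{-1/2}$. So (I) holds and $q=1/2$. Thus $\eta\sim2\gamma a\tau/9\sim\gamma at^2/9$, and $T^{\gamma/2}=(1+t)\eta/\rho_0$.

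This proves \eqref{temp} and shows that $\eta\approx\zeta_t$ in each case. The function $\bar\mu_t$ is unaffected by the change of time. Since $\varphi_A$ is linear in $A$, we have $\|\eta\bar\mu_t/\mu-\varphi_A\|_\mu\to0$ in each case. So \eqref{conv} follows from \eqref{T3a}.
\end{proof}

\section{Higher order estimates for non-cutoff kernels}\label{S5}
We now assume (A-3) and use the following known results. Here $\mathcal S$ is the Schwartz space, whose topology is given by the norms $H^j_k$.
\begin{enumerate}
\item[(a)] A weak solution of \eqref{HE} with locally bounded moments of all orders is bounded in $\mathcal S$ on compact subsets of $(0,\infty)$ \cite[Proposition 2.6]{K}.
\item[(b)] Let $f$ be normalized, with bounded entropy. Let $0<s'<s$, and let $j\ge1$ be an integer. By \cite[Proposition 2.1 and Theorem 3.6]{AMUXY}, with scalar products in $L^2$,
\begin{align*}
\jp{Q(f,h),h}&\le-c\|h\|_{H^s_{\gamma/2}}^2+C\|h\|_{H^0_{\gamma/2}}^2,\\
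\big|\jp{\jp\nabla^jQ(f,f)-Q(f,\jp\nabla^jf),h}\big|&\lesssim(1+\|f\|_{H^{j-1}})\|f\|_{H^{j+s'}_{\gamma/2}}\|h\|_{H^{s'}_{\gamma/2}}.
\end{align*}
\item[(c)] For large $k$, $\|Q(h,\tilde h)\|_{L^1_k}\lesssim\|h\|_{L^1_{k+2}}(\|\tilde h\|_{L^1_{k+2}}+\|\nabla\tilde h\|_{L^1_{k+2}})$ \cite[Lemma 3.13]{K}. By the Leibniz rule and Sobolev embedding, $Q$ is continuous on $\mathcal S\times\mathcal S$.
\item[(d)] For all $j,k$ there are $k'$ and $c,C>0$ such that $\|e^{-\tau\Lin}h\|_{H^j_k}\le Ce^{-c\tau}\|h\|_{H^j_{k'}}$ whenever $h$ has zero mass, momentum and energy. This is \cite[Theorem 1.3]{HTT}, applied to functions independent of $x$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the model equation from Section \ref{S4}, in the time $\tau$ in case (iii), and we denote its time variable by $t$. In each case $L'$ is bounded. We write $h=O(x)$ if $\|h\|_{H^j_k}\lesssim x$ for all $j,k$ and large $t$.

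\emph{Step 1: uniform smoothness.} By (a), we may perform energy estimates on \eqref{feq}. Let $j\ge0$, and if $j\ge1$ suppose that $\|f\|_{H^{j-1}}$ is bounded for large $t$. By (b),
\[
\frac d{dt}\|f\|_{H^j}^2\le C\|f\|_{H^j}^2+\eta\Big(-c\|f\|_{H^{j+s}_{\gamma/2}}^2+C\|f\|_{H^{j+s'}_{\gamma/2}}^2\Big).
\]
Interpolate the last norm between $H^{j+s}_{\gamma/2}$ and $L^1_{\gamma/2}$. The right side is then at most $\eta(-c\|f\|_{H^j}^2+C)$ for large $t$. By induction, all norms $\|f\|_{H^j}$ are bounded. Interpolation with $\|f-\mu\|_{L^1_k}\lesssim1/\eta$ gives $h:=f-\mu=O(\eta^{-3/4})$.

\emph{Step 2: Duhamel's formula.} Let $A_t$ be the trace-free part of $L_t$. By \eqref{feq},
\[
\partial_th=-\eta\Lin h-v\cdot A_tv\,\mu+S,\qquad S=\dv((L-\alpha)vh)-\tfrac13\Pi\dv(v\mu)+\eta Q(h,h).
\]
Since $\log\eta$ is Lipschitz and $\eta\to\infty$, (d) has the following consequence. If $r$ has zero mass, momentum and energy and $\partial_tr+\eta\Lin r=O(\eta^{-i})$ with $i\ge0$, then $r=O(\eta^{-i-1})$.

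By (c) and Step 1, $S=O(1)$. Hence $h=O(1/\eta)$, and therefore $S=O(1/\eta)$. For a trace-free matrix $M$, let
\[
p_M=-\int_0^\infty e^{-\tau\Lin}[v\cdot Mv\,\mu]\,d\tau\in\mathcal S.
\]
Then $r=h-p_{A_t}/\eta$ satisfies $\partial_tr+\eta\Lin r=S-\partial_t(p_{A_t}/\eta)=O(1/\eta)$. Thus $r=O(\eta^{-2})$.

Comparison with \eqref{T3a} gives $p_A=\mu\varphi_A$. Both sides depend linearly on the symmetric part of the matrix and commute with rotations. The rotations of $A+A^\top$ span the trace-free symmetric matrices. So $p_M=\mu\varphi_M$ for all $M$, and $r=f-\mu-\bar\mu$. Since $\eta\approx\zeta$, the theorem follows.
\end{proof}

\end{document}
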